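\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\erank}{\varepsilon_n^{\mathrm{rank}}}
\newcommand{\hq}{\widehat q}
\newcommand{\proofstep}[1]{\par\smallskip\noindent\textit{#1}\ }

\title{The Pareto Secretary Problem under Arbitrary Dependence\\ and in Growing Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Pareto secretary problem, $n$ i.i.d.\ points arrive in sequence, and the aim is to stop at one that is undominated in the whole sample. Let $M_n$ be the expected number of such points. Cristi, Kong, and Zhang proved that the optimal failure probability is asymptotic to $2/(M_n\log M_n)$ for independent or nonsingular Gaussian coordinates in fixed dimension, with values or with ranks. For full information, we replace their distributional assumptions by conditions on the expected frontier size alone. On any partially ordered space, $(2+o(1))/(M_n\log M_n)$ is an upper bound whenever $M_n$ increases to infinity, and it is sharp whenever $M_n\sim a(\log n)^\gamma$. We also give the sharp rate for polynomially growing frontiers and show that divergence of $M_n$ does not by itself make failure vanish. For independent coordinates, we find the optimal failure probability up to a factor $1+o(1)$ in all dimensions $2\le d=O(n)$. The fixed-dimension formula holds if and only if $d=o(\sqrt{\log n/\log\log n})$. Among all sequences of dimensions $d\ge2$, ranks attain the leading full-information failure probability if and only if $d=o(n/\log^2n)$. When $d\sim cn/\log^2n$, they lose exactly a factor $e^{3c/16}$.
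\end{abstract}

\setcounter{tocdepth}{2}
{\small\tableofcontents}

\section{Introduction}

A decision maker who must stop at the largest of $n$ independent numbers succeeds with probability only about $0.58$, even when their continuous distribution is known~\cite{GiM}. The prospects are better when candidates are judged by several criteria and any undominated candidate is acceptable. The acceptable candidates form the \emph{Pareto frontier}, and a large frontier can make failure rare.

Cristi, Kong, and Zhang~\cite{CKZ} made this precise. Write $M_n$ for the expected frontier size and $\eps_n$ for the smallest failure probability with full information. In a fixed dimension $d\ge2$, for independent continuous coordinates or a nonsingular Gaussian distribution, they proved
\begin{equation}\label{eq:law}
\eps_n\sim\frac{2}{M_n\log M_n},
\end{equation}
and they showed that coordinate ranks suffice to attain this rate. Their upper bound uses Gaussian geometry to control how many good points are excluded by earlier observations, and they note that it does not cover general dependence. We ask whether geometry is needed, and what becomes of \eqref{eq:law} and of rank sufficiency when the number of criteria grows.

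\subsection{Main results}

\paragraph{Arbitrary dependence.}
Consider any distribution on any partially ordered space. Both may change with $n$. Suppose that $M_n\to\infty$ and $M_n=o(n)$. Theorem~\ref{thm:general} proves the two implications
\begin{align*}
M_k\ge(1-o(1))M_n\ \text{ for }n\le k\le nM_n^2
&\quad\Longrightarrow\quad \eps_n\le\frac{2+o(1)}{M_n\log M_n},\\
M_k\le(1+o(1))M_n\ \text{ for }n\le k\le nM_n^2
&\quad\Longrightarrow\quad \eps_n\ge\frac{2-o(1)}{M_n\log M_n}.
\end{align*}
In particular, \eqref{eq:law} holds for every distribution with $M_n\sim a(\log n)^\gamma$, where $a,\gamma>0$. This contains the full-information form of \eqref{eq:law} in all the cases of~\cite{CKZ}, including their singular Gaussian and cone models. It also shows that those cases are the hardest, relative to frontier size, among distributions whose expected frontier increases to infinity.

Faster growth gives a different law. If $M_n\sim an^{1-\beta}$ with $0<\beta<1$, then
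\[
\eps_n\sim\left(\frac{(1-\beta^2)\Gamma(\beta)}{M_n}\right)^{1/\beta}
\]
(Theorem~\ref{thm:regular}). For the uniform distribution on the simplex $\{z\ge0:\sum_kz^{(k)}\le1\}$, this is $(1-d^{-2})^dn^{1-d}$. Some growth condition is necessary. We construct a fixed planar distribution with $M_n\to\infty$ whose optimal success probability tends to $0.58\ldots$ along a subsequence (Proposition~\ref{prop:example}).

\paragraph{Growing dimension.}
For independent continuous coordinates, Theorem~\ref{thm:dimension} gives an explicit asymptotic equivalent of $\eps_n$ throughout $2\le d=O(n)$. It follows that \eqref{eq:law} holds exactly when $d=o(\sqrt{\log n/\log\log n})$ (Corollary~\ref{cor:range}).

\paragraph{Ranks and values.}
Ranks remain sufficient long after \eqref{eq:law} has failed. Let $\erank$ be the optimal rank-based failure probability under independence. For $2\le d=O(n)$, Theorem~\ref{thm:ranks} gives
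\[
\log\frac{\erank}{\eps_n}=\left(\frac3{16}+o(1)\right)\frac{d\log^2n}{n}+o(1).
\]
The ratio diverges in all larger dimensions. Hence $\erank\sim\eps_n$ if and only if $d=o(n/\log^2n)$.

\subsection{Proof overview}

As in~\cite{CKZ}, we score a point by its domination risk $q$, the probability that a fresh observation dominates it, and use time-dependent thresholds. Accepting a point with $m$ observations to come costs about $mq$. If earlier observations could be ignored, this would be a scalar stopping problem.

In a general order, a single rejected observation may dominate almost all the points that the rule hopes to accept later. This can be much more likely than the failure probability we aim for, so it cannot be discarded as an exceptional event. Our rule watches for it and raises an alarm. By transitivity, the observation that causes the alarm is itself undominated and has small risk. From then on, beginning with that very observation, the rule uses a more generous threshold. If little time remains, it accepts the observation. Otherwise there is time to wait for a point of still smaller risk, and the same reasoning applies at the next scale. The cost of an alarm is thus a product of two small quantities.

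With ranks, we replace $q$ by its conditional expectation given the comparisons. These scores are independent across time, which gives a second scalar problem. In high dimension, rounding values to ranks at time $t$ shifts the logarithm of the score by about $d\log t/(2t)$. The first $n^{1/2+o(1)}$ observations are nearly useless at the critical dimension. Averaging the shift over the remaining ones produces the constant $3/16$.

\subsection{Related work}

Gnedin~\cite{Gne} showed that cutoff rules can find a Pareto-optimal option with probability tending to one, and Baryshnikov, Berezovskiy, and Gnedin~\cite{BBG} considered stopping on an undominated option under a partial order. For finite posets in random order, Freij and W\"astlund~\cite{FW} obtain success probability $1/e$. Garrod and Morris~\cite{GaM} obtain the sharp value $k^{-1/(k-1)}$ when the width and the number of maximal elements both equal $k\ge2$. The closest work is~\cite{CKZ}. We take from it the domination risk and the use of time-dependent risk thresholds, and our counterexample varies its construction by ordered blocks.

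For i.i.d.\ costs whose lower tail has exponent $\beta$, the constant $1+1/\beta$ in Proposition~\ref{prop:power} is due to Kennedy and Kertz~\cite{KK}; see also Livanos and Mehta~\cite{LM}. We use a time-inhomogeneous version of that calculation. The size of the frontier in growing dimension is studied by Hwang~\cite{Hwa}, Jacobovic and Zuk~\cite{JZ}, and Ilienko and Jin~\cite{IJ}, without a stopping problem.

\paragraph{Organization.}
Section~\ref{sec:model} fixes the model, and Section~\ref{sec:scalar} reduces it to a scalar problem. Section~\ref{sec:dependence} treats arbitrary dependence, and Section~\ref{sec:dimension} treats growing dimension. The appendix proves the estimates for independent coordinates.

\section{Model and Information Settings}\label{sec:model}

\subsection{Model}

Let $Z_1,Z_2,\ldots$ be independent with distribution $F$ on a measurable space with a measurable strict partial order $\prec$. We say that $z'$ \emph{dominates} $z$ if $z\prec z'$. On $\mathbb R^d$ we use the coordinatewise order. The observation $Z_t$ is \emph{currently maximal} if no earlier observation dominates it, and \emph{maximal} if none of $Z_1,\ldots,Z_n$ does. A rule, possibly randomized, chooses a stopping time $\tau\in[n]\cup\{\infty\}$. It fails unless $\tau\le n$ and $Z_\tau$ is maximal.

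The \emph{risk} of $z$ is $q(z)=F\{z':z\prec z'\}$. We abbreviate $q(Z_1)$ to $q$ and put $H(v)=\Prb\{q\le v\}$. Transitivity gives $q(z')\le q(z)$ whenever $z\prec z'$. Selecting a currently maximal point $z$ with $m$ observations to come fails with probability $1-(1-q(z))^m\le mq(z)$. The expected number of maximal points among $k$ observations satisfies
\begin{equation}\label{eq:M}
M_k=k\,\E[(1-q)^{k-1}],\qquad kH(1/k)\le eM_k.
\end{equation}

\paragraph{Additional notation.}
Limits are taken as $n\to\infty$, and inequalities in asymptotic arguments are meant for large $n$. Unless it is called fixed, $F$ may depend on $n$; quantities such as $M_k$ then refer to this same $F$. The positive constants $c,C$ do not depend on $n$ and may vary from line to line. We call $H$ \emph{sublinear} if $H(xv)\le CxH(v)$ for all $x\ge1$ and $v>0$.

\subsection{Information Settings}

A \emph{full-information} rule knows $F$ and sees the observations. Its optimal failure probability with horizon $k$ is $\eps_k$.

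We consider \emph{rank-based} rules only for $d$ independent continuous coordinates, which we may take to be uniform. Let $r_t^{(k)}$ be the rank from the top of $Z_t^{(k)}$ among the first $t$ values of coordinate $k$. These ranks are independent, and $r_t^{(k)}$ is uniform on $[t]$. At time $t$ the rule knows the $\sigma$-field $\mathcal G_t$ generated by the ranks so far, which determines all comparisons. Given $\mathcal G_t$, the variables $1-Z_t^{(k)}$ are independent with distributions $\operatorname{Beta}(r_t^{(k)},t+1-r_t^{(k)})$. Their product is $q(Z_t)$, so
\begin{equation}\label{eq:score}
\hq_t:=\E[q(Z_t)\mid\mathcal G_t]=\prod_{k=1}^d\frac{r_t^{(k)}}{t+1},
\qquad \E[q(Z_t)^2\mid\mathcal G_t]\le2^d\hq_t^{\,2}.
\end{equation}
The score $\hq_t$ is independent of $\mathcal G_{t-1}$. Clearly $\erank\ge\eps_n$.

\section{Reduction to a Scalar Problem}\label{sec:scalar}

Let $Q_t=q(Z_t)$, or $Q_t=\hq_t$ when we discuss ranks. In the scalar problem, stopping at time $t$ costs $(n-t)Q_t$. Backward induction gives
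\begin{equation}\label{eq:rec}
w_{m+1}=\E[\min\{w_m,mQ_{n-m}\}]
\end{equation}
for the optimal cost $w_m$ with $m$ observations left. With full information, the right side equals $w_m(1-g(w_m/m))$, where
\[
g(u)=\E[(1-q/u)_+]=\int_0^1H(xu)\,dx,\qquad \tfrac12H(u/2)\le g(u)\le H(u).
\]
Started at $m=0$, the recursion gives zero. Each of our two bounds therefore needs its own treatment of the last observations.

\subsection{Lower Bound}

\begin{lemma}\label{lem:lower}
Let $1\le\ell\le n$ and $0<\eta<1$, and solve \eqref{eq:rec} from $w_\ell=\eta$. Then
\[
\eps_n\ge(1-\eta)w_n-\eta\ell M_n/n.
\]
If $\eta\le\eps_\ell$, the last term may be omitted.
\end{lemma}

\begin{proof}
Charge a rule $\min\{\eta,(n-\tau)Q_\tau\}$ if $\tau\le n-\ell$, and $\eta$ otherwise. Since $w_m\le\eta$, its expected charge is at least $w_n$. The inequality
\[
1-(1-q)^m\ge\frac{mq}{1+mq}\ge(1-\eta)\min\{\eta,mq\}
\]
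compares failure with the charge on $\{\tau\le n-\ell\}$. The last $\ell$ observations contain a maximal one with probability at most $\ell M_n/n$. Thus, with $p=\Prb\{\tau>n-\ell\}$, failure on $\{\tau>n-\ell\}$ has probability at least $(p-\ell M_n/n)_+\ge\eta(p-\ell M_n/n)$. It also has probability at least $\eps_\ell p$, because success requires a point that is maximal among the last $\ell$.
\end{proof}

\subsection{Threshold Rule with an Alarm}

Fix a cap $\theta>0$. Allow stopping only when $Q_t\le\theta$, and charge one for making no selection. The optimal costs in this capped problem satisfy
\begin{equation}\label{eq:capped}
\bar w_0=1,\qquad
\bar w_{m+1}=\bar w_m-\E[(\bar w_m-mQ_{n-m})_+;\,Q_{n-m}\le\theta].
\end{equation}
The right side is nondecreasing in $\bar w_m$ and agrees with \eqref{eq:rec} when $\bar w_m\le m\theta$. The optimum is attained by deterministic thresholds $u_t\le\theta$.

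Put $a_t=\Prb\{Q_t\le u_t\}$. Given $\Lambda\ge1$, set all later thresholds to $-1$ once the sum of the $a_t$ has reached $\Lambda$. With $\pi_t=\prod_{i<t}(1-a_i)$, the modified thresholds satisfy
\begin{equation}\label{eq:W}
\sum_ta_t\le\Lambda+1,\qquad
W:=\sum_{t=1}^n\pi_t(n-t)\E[Q_t;\,Q_t\le u_t]+\pi_{n+1}\le\bar w_n+e^{-\Lambda}.
\end{equation}
The next lemma transfers this cost to an arbitrary partial order.

\begin{lemma}\label{lem:alarm}
Suppose that $H(\theta)\le1/2$, $\mu\ge3$, and $H(v)\ge\mu v$ for $\theta/\mu\le v\le\theta$. For every $\Lambda\ge1$,
\[
\eps_n\le e^{2/\Lambda}(\bar w_n+e^{-\Lambda})+24\Lambda^2n\theta\,\frac{\log\mu}{\mu}.
\]
\end{lemma}

\begin{proof}
Define the excluded mass
\begin{equation}\label{eq:D}
D_t(v)=F\{z:q(z)\le v,\ z\prec Z_i\text{ for some }i\le t\}.
\end{equation}
It is nondecreasing in $t$, and $\E[D_n(v)]\le nvH(v)$. By transitivity,
\begin{equation}\label{eq:key}
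D_t(v)>D_{t-1}(v)\quad\Longrightarrow\quad Z_t\text{ is currently maximal and }q(Z_t)\le v.
\end{equation}

\proofstep{The rule.}
Let $J=\lfloor\log_2\mu\rfloor$, $\theta_j=2^{-j}\theta$, and $\gamma=4\log\mu/\mu$. Let $\sigma_0$ be the first $t\le n$ with $\sum_{i=1}^nD_t(u_i)>1/\Lambda$. For $1\le j\le J$, let $\sigma_j$ be the first $t\le n$ with $D_t(\theta_j)>H(\theta_j)/2$. These times are infinite if no such $t$ exists. Markov's inequality gives $\Prb\{\sigma_0\le n\}\le2\Lambda^2n\theta$ and $\Prb\{\sigma_j\le n\}\le2n\theta_j$ for $j\ge1$. Hence
\begin{equation}\label{eq:alarmprob}
\sum_{j=0}^J\Prb\{\sigma_j\le n\}\le4\Lambda^2n\theta.
\end{equation}
The alarm time is $\sigma=\min_j\sigma_j$. The rule selects a currently maximal $Z_t$ if $t<\sigma$ and $q(Z_t)\le u_t$, or if $t\ge\sigma$ and $(n-t)q(Z_t)\le\gamma$.

\proofstep{Before the alarm.}
Let $\tau_0$ be the first $t$ at which $Z_t$ is currently maximal and $q(Z_t)\le u_t$. The process
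\[
\ind\{\tau_0>t\}\Big/\prod_{i\le t}\bigl(1-a_i+D_{i-1}(u_i)\bigr)
\]
is a martingale of mean one. Since $a_i\le1/2$, its denominator is at most $e^{2/\Lambda}\pi_{t+1}$ on $\{\sigma>t\}$. Thus $\Prb\{\tau_0>t,\ \sigma>t\}\le e^{2/\Lambda}\pi_{t+1}$. Selections before the alarm, together with the event that there is neither a selection nor an alarm, contribute at most $e^{2/\Lambda}W$ to failure.

\proofstep{After the alarm.}
Selections from time $\sigma$ onward contribute at most $\gamma\Prb\{\sigma\le n\}$. Suppose instead that there is an alarm but no selection, and let $j$ be the largest index with $\sigma_j\le n$. The case $j=J$ has probability at most $4n\theta/\mu$.

Let $j<J$. By \eqref{eq:key}, the observation at time $\sigma_j$ is currently maximal and has risk at most $\theta_j$. It was rejected, so $\sigma_j\le n-b_j$, where $b_j=\lceil\gamma/\theta_j\rceil$. Each of the last $b_j$ observations is accepted if it is currently maximal with risk at most $\theta_{j+1}$. As long as $\sigma_{j+1}$ has not occurred, this has conditional probability at least $H(\theta_{j+1})/2\ge\mu\theta_j/4$. The present case therefore has probability at most
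\[
\Prb\{\sigma_j\le n-b_j\}\,e^{-b_j\mu\theta_j/4}\le\Prb\{\sigma_j\le n\}/\mu.
\]
Adding these bounds and using \eqref{eq:W} and \eqref{eq:alarmprob} proves the lemma.
\end{proof}

\subsection{Power Laws}

The two bounds match when $H$ is close to a power function on the relevant range.

\begin{proposition}\label{prop:power}
Fix $\beta\in(0,1]$. Let $\rho\to0$ and $1\le\ell_0\le\ell\le n/2$, and put $L=\log(1/\rho)$ and $\theta=L^{4/\beta}\rho/\ell$. Suppose that $H$ is sublinear and
\begin{enumerate}[label=(\roman*),nosep]
\item for every fixed $x>0$, $H(xv)/H(v)\to x^\beta$ uniformly for $\rho/n\le v\le\theta$;
\item $\sum_{m=\ell_0}^{\ell-1}H(\rho/m)\to0$ and $\sum_{m=\ell}^{n-1}H(\rho/m)\to1+1/\beta$;
\item $H(\theta)\to0$, $n\theta\le L^{-10}$, and $n\theta^2\le L^{-5}\rho H(\theta)$;
\item $\ell_0M_n/n\to0$ or $\eps_{\ell_0}/\rho\to\infty$.
\end{enumerate}
Then $\eps_n\sim\rho$. Moreover, $\bar w_n\le(1+o(1))\rho$ for any scores such that, for every fixed $\delta>0$,
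\begin{equation}\label{eq:supply}
\Prb\{Q_t\le v\}\ge(1-o(1))H(v)\quad\text{uniformly for }t>n/L,\ \ \delta\rho/n\le v\le\theta.
\end{equation}
This bound holds even if stopping is forbidden at times $t\le n/L$.
\end{proposition}

\begin{proof}
Put $\nu_m=H(\rho/m)$ and fix a large $A$. By (i) and monotonicity of $H$,
\[
g(x\rho/m)=(1+o(1))\,x^\beta\nu_m/(1+\beta)
\]
uniformly for $\ell\le m<n$ and $x$ in compact subsets of $(0,\infty)$. Also $\nu_m\le H(\theta)\to0$ in this range. As long as $x_m=w_m/\rho$ stays in such a compact set, \eqref{eq:rec} gives
\begin{equation}\label{eq:increment}
x_{m+1}^{-\beta}-x_m^{-\beta}=(1+o(1))\frac{\beta\nu_m}{1+\beta}.
\end{equation}

\proofstep{Lower bound.}
Start from $x_{\ell_0}=A$. Sublinearity and (ii) give $x_\ell\to A$, and then $x_n^{-\beta}\to A^{-\beta}+1$ by \eqref{eq:increment}. Lemma~\ref{lem:lower} and (iv) give $\liminf\eps_n/\rho\ge(1+A^{-\beta})^{-1/\beta}$. Let $A\to\infty$.

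\proofstep{The capped problem.}
We use only indices $\ell\le m<n-\lfloor n/L\rfloor$. Since $\nu_m$ is nonincreasing, their $\nu_m$ still sum to $1+1/\beta+o(1)$. Iterating (i) gives $H(x\rho/m)\ge cx^{\beta/2}\nu_m$ for $1/2\le x\le L^{4/\beta}$. While $\bar x_m=\bar w_m/\rho\ge1$, \eqref{eq:capped} and \eqref{eq:supply} therefore imply
\[
\log\frac{\bar x_m}{\bar x_{m+1}}
\ge\frac12\Prb\left\{Q_{n-m}\le\min\{\bar x_m/2,L^{4/\beta}\}\frac\rho m\right\}
\ge c\nu_m\min\{\bar x_m^{\beta/2},L^2\}.
\]
Define
\[
\Psi(x)=\int_x^{1/\rho}\frac{dv}{v\min\{v^{\beta/2},L^2\}}.
\]
Then $\Psi(\bar x_m)$ is nonnegative and increases by at least $c\nu_m$ at each such step, while $\Psi(A)\le CA^{-\beta/2}+1/L$. Thus $\bar x_m$ drops below $A$ after steps whose $\nu_m$ sum to at most $CA^{-\beta/2}+o(1)$. From then on the cap is inactive, and \eqref{eq:supply} gives \eqref{eq:increment} with ``$\ge$'' while $\bar x_m\ge1/2$. Hence $\bar x_n^{-\beta}\ge1-CA^{-\beta/2}-o(1)$. Let $A\to\infty$.

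\proofstep{Upper bound.}
Take $\Lambda=2L$ and $\mu=L^4n\theta/\rho\in[L^4,1/\rho]$ in Lemma~\ref{lem:alarm}. Its hypotheses follow from (iii) and sublinearity, and its last term is $O(\rho/L)$.
\end{proof}

\begin{lemma}\label{lem:cases}
Suppose that $H$ is sublinear, and put $M=M_n$ and $L=\log(1/\rho)$. The hypotheses of Proposition~\ref{prop:power} hold, for suitable $\ell_0$ and $\ell$, in each of the following cases.
\begin{enumerate}[label=(\alph*)]
\item $\beta=1$. We have $H(xv)/H(v)\to x$ uniformly for $0<v\le1/n$, for each $x>0$. Also $M\to\infty$, $M=o(n)$, and $\sum_{n/M\le m<n}H(\rho/m)\to2$. In this case $L\sim\log M$.
\item $\beta<1$. We have $\rho\to0$, $L=O(\log n)$, and $nH(\rho/n)\to(1-\beta^2)/\beta$. The limit in (i) is uniform for $\rho/n\le v\le L^{5/\beta}\rho/n$. For some fixed $\beta'<1$, $H(x\rho/n)\le Cx^{\beta'}H(\rho/n)$ for $1\le x\le n$. Finally, $M=o(n)$ or $\eps_2/\rho\to\infty$.
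\end{enumerate}
\end{lemma}

\begin{proof}
(a) Sublinearity and the ratio limit alone give, by dominated convergence,
\begin{equation}\label{eq:MH}
M=(n-1)\int_0^n(1-x/n)^{n-2}H(x/n)\,dx\sim nH(1/n).
\end{equation}
They also give $cMv\le H(v)\le CMv(nv)^{-o(1)}$ for $v\le1/n$. Comparison with the assumed sum shows that $M^{-1-o(1)}\le\rho\le C/(M\log M)$, so $L\sim\log M$. Take $\ell_0=\lceil n/(LM)\rceil$ and $\ell=\lceil L^{20}n/M\rceil$. Then $n\theta\le L^{-16}\rho M$, which gives (i) and (iii), and (iv) is immediate. Since $mH(\rho/m)$ is nondecreasing up to a constant factor, the ratio of the two sums in (ii) is $O(\log(\ell/\ell_0)/\log(n/\ell))=o(1)$. This proves (ii).

(b) Take $\ell_0=2$ and $\ell=\lceil n/L\rceil$. Dominated convergence gives (ii), since $\int_0^1x^{-\beta}dx=1/(1-\beta)$. For (iii), use $n\theta\le L^{5/\beta}\rho$ and $c/n\le H(\theta)\le CL^{5/\beta}/n$. Conditions (i) and (iv) are assumed.
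\end{proof}

\section{Arbitrary Dependence}\label{sec:dependence}

Throughout this section the order is arbitrary and the rule has full information.

\begin{theorem}\label{thm:general}
Suppose that $M_n\to\infty$ and $M_n=o(n)$.
\begin{enumerate}[label=(\alph*),nosep]
\item If $M_k\le(1+o(1))M_n$ uniformly for $n\le k\le nM_n^2$, then $\eps_n\ge(2-o(1))/(M_n\log M_n)$.
\item If $M_k\ge(1-o(1))M_n$ uniformly for $n\le k\le nM_n^2$, then $\eps_n\le(2+o(1))/(M_n\log M_n)$.
\end{enumerate}
\end{theorem}

Neither hypothesis makes $H$ close to a linear function, so Proposition~\ref{prop:power} does not apply. Instead, we compare $1/w_n$ with $\int g(1/k)\,dk$, and this integral with $\frac12\sum M_k/k$. Write $M=M_n$ and $L=\log M$. By \eqref{eq:M}, $H(1/n)\to0$.

\subsection{Lower Bound}

\begin{proof}[Proof of Theorem~\ref{thm:general}(a)]
Fix $A>2$, and start \eqref{eq:rec} at $\ell=\lfloor n/(A^2M)\rfloor$ with $w_\ell=\eta=A/(ML)$. Then $(\ell-1)/\eta\ge n$, so $g(w_m/m)=o(1)$ uniformly in $m$. Let $N$ be the first index with $w_N<1/(ML)$, or $n$ if there is none. For $\ell\le m<N$,
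\[
\frac1{w_{m+1}}-\frac1{w_m}=(1+o(1))\frac{g(w_m/m)}{w_m}
\le(1+o(1))\int_{(m-1)/w_m}^{m/w_m}g(1/k)\,dk.
\]
The intervals of integration have disjoint interiors and lie in $[n,b]$, where $b=nML$. Put $B=\lceil bL\rceil$. Concavity gives $1-(1-q)^B\ge(1-e^{-L/2})\min\{1,2bq\}$, and hence
\[
\int_n^b(1-kq)_+\,dk\le(1-q)^n\min\left\{b,\frac1{2q}\right\}
\le\frac{1+o(1)}2\sum_{k=n+1}^{n+B}(1-q)^{k-1}.
\]
The expectation of the last sum is $\sum_kM_k/k\le(1+o(1))ML$. Therefore $1/w_N\le(1/A+1/2+o(1))ML$, which forces $N=n$. Lemma~\ref{lem:lower} now gives
\[
\liminf\eps_nML\ge\left(\frac12+\frac1A\right)^{-1}-\frac1A.
\]
Let $A\to\infty$.
\end{proof}

\subsection{Upper Bound}

\begin{proof}[Proof of Theorem~\ref{thm:general}(b)]
For $2n\le k\le nM^2$ and $kv\ge6L$,
\begin{equation}\label{eq:tail}
k\,\E[(1-q)^{k-1};\,q>v]\le\frac knMe^{-(k-n)v}\le M^3e^{-kv/2}\le1.
\end{equation}
Thus $kH(v)\ge M/2$. Taking $k=\lceil6L/v\rceil$ gives $H(v)\ge\mu v$ for $M^{-3/2}\le nv\le1$, where $\mu=M/(14L)$. Apply Lemma~\ref{lem:alarm} with $\theta=L^{-6}/n$ and $\Lambda=2L$. Its last term is $O(1/(ML^2))$, so it remains to prove $\bar w_n\le(2+o(1))/(ML)$.

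\proofstep{Comparison with an integral.}
Let $\ell=\lceil4L/(\mu\theta)\rceil<n$. Using the threshold $\theta/2$ on the last $\ell$ observations gives $\bar w_\ell\le\ell\theta/2+M^{-2}\le\ell\theta$. Start \eqref{eq:rec} from $w_\ell=\ell\theta=O(L^2/M)$. The cap is then inactive, so $\bar w_n\le w_n$. We may assume that $w_n\ge1/(ML)$.

Put $B=M\sqrt L$ and $\psi(k)=\min\{g(1/k),B/k\}$. The integral of $\psi$ over $[m/w_m,m/w_{m+1}]$ is at most $B\log(w_m/w_{m+1})$. Over $[m/w_{m+1},(m+1)/w_{m+1}]$, it is at most $g(w_m/m)/w_{m+1}=1/w_{m+1}-1/w_m$. Summing over $m$ gives
\begin{equation}\label{eq:psi}
\int_{nL^6}^{nM/L^3}\psi(k)\,dk\le\frac1{w_n}+B\log\frac{w_\ell}{w_n}=\frac1{w_n}+o(ML).
\end{equation}

\proofstep{Blocks.}
The range of integration contains $(1-o(1))L^{3/4}$ consecutive blocks $[a,b]$ with $\log(b/a)=L^{1/4}$. We show that each contributes at least $(1/2-o(1))ML^{1/4}$. If $g(1/k_0)\ge B/k_0$ for some $k_0\in[2a,b]$, then $\psi\ge B/k_0$ on $[k_0/2,k_0]$. The block then contributes at least $B/2$, which is enough.

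Otherwise $\psi(k)=g(1/k)$ on $[2a,b]$. Let $\mathcal A=\{1/b\le q\le1/(aL)\}$. Integrating $(1-kq)_+$ gives
\[
\int_{2a}^b\psi(k)\,dk\ge\tfrac12(1-2/L)^2\,\E[1/q;\,\mathcal A].
\]
Consider an integer $k\in[6aL^2,b/L]$. By \eqref{eq:tail}, risks above $1/(aL)$ contribute at most one to $M_k$. Risks below $1/b$ contribute at most $kH(1/b)\le2kg(2/b)\le4B/L=o(M)$. Thus $\E[(1-q)^{k-1};\mathcal A]\ge(1-o(1))M/k$. Summing over these $k$ yields $\E[1/q;\mathcal A]\ge(1-o(1))ML^{1/4}$, as required. By \eqref{eq:psi}, $1/w_n\ge(1/2-o(1))ML$.
\end{proof}

\subsection{Fixed Distributions}

\begin{corollary}\label{cor:fixed}
Let $F$ be fixed. If $M_n$ is asymptotic to a nondecreasing unbounded sequence, then $\eps_n\le(2+o(1))/(M_n\log M_n)$. If $M_n\sim a(\log n)^\gamma$ with $a,\gamma>0$, then \eqref{eq:law} holds.
\end{corollary}

\begin{proof}
We have $M_n/n\to H(0)$. If $H(0)>0$, waiting for a point of risk zero gives $\eps_n\le(1-H(0))^n$, which suffices because $M_n\le n$. Otherwise apply Theorem~\ref{thm:general}.
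\end{proof}

\begin{theorem}\label{thm:regular}
Let $F$ be fixed. Suppose that $M_n\to\infty$ is regularly varying with index $1-\beta$, where $0<\beta\le1$, and is asymptotic to a nondecreasing sequence (which is automatic if $\beta<1$). Then
\[
\eps_n\sim\rho:=\inf\Bigl\{x>0:\sum_{n/M_n\le m<n}H(x/m)\ge1+\frac1\beta\Bigr\}.
\]
If $M_n\sim an^{1-\beta}$ with $\beta<1$, then $\rho\sim\bigl((1-\beta^2)\Gamma(\beta)/M_n\bigr)^{1/\beta}$.
\end{theorem}

\begin{proof}
For a nonnegative variable $X$, Karamata's theorem~\cite[Section~1.7]{BGT} states that $\E[e^{-kX}]$ is regularly varying in $k$ with index $-\beta$ if and only if $\Prb\{X\le1/k\}$ is, and that their ratio then tends to $\Gamma(1+\beta)$. With $X=-\log(1-q)$, it gives
\[
M_k\sim\Gamma(1+\beta)\,kH(1/k).
\]
Thus $H$ is regularly varying at zero with index $\beta$. It is sublinear by the monotonicity assumption, and $M_n=o(n)$. Since $nH(x/n)\to\infty$ for each $x>0$, we have $\rho\to0$. Regular variation then shows that the defining sum at $x=\rho$ tends to $1+1/\beta$. For $\beta=1$, apply Lemma~\ref{lem:cases}(a).

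For $\beta<1$, fix $\beta'\in(\beta,1)$. Iterating $H(2v)\le2^{\beta'}H(v)$ gives $H(xv)\le Cx^{\beta'}H(v)$ whenever $x\ge1$ and $xv$ is small. By dominated convergence, the defining sum is asymptotic to $nH(\rho/n)/(1-\beta)$. Hence $nH(\rho/n)\to(1-\beta^2)/\beta$, and in particular $\log(1/\rho)=O(\log n)$. Apply Lemma~\ref{lem:cases}(b). For a pure power, $nH(\rho/n)\sim M_n\rho^\beta/\Gamma(1+\beta)$, which gives the last assertion.
\end{proof}

On the simplex, $q(z)=(1-\sum_kz^{(k)})^d$ and $H(v)\sim dv^{1/d}$. Thus $M_n\sim\Gamma(1/d)n^{1-1/d}$, which gives the rate in the introduction. For a triangle it is $9/(16n)$.

\subsection{An Irregular Frontier}

\begin{proposition}\label{prop:example}
There is a fixed distribution on $\mathbb R^2$ with continuous marginals such that $M_n\to\infty$, while $1-\eps_n$ tends along a subsequence to the one-dimensional full-information limit $0.5801\ldots$.
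\end{proposition}

\begin{proof}
Set $t_1=1$, $s_j=t_je^{-j^4}$, and $t_{j+1}=s_j/(j+1)^2$. For $V$ uniform on $(0,1)$, let $Z=(-V,\,V-s_j-t_j)$ if $s_j<V\le t_j$ for some $j$, and $Z=(-V,-V)$ otherwise. The support is a stack of alternating antichains and chains. Every point of the $j$th antichain has risk $s_j$, so
\[
M_k\ge k(t_j-s_j)(1-s_j)^{k-1}.
\]
The right side is log-concave in $k$. It is asymptotic to $j$ at $k=j/t_j$, and it equals $\exp(j^4-O(j^3))$ at $k=(j+1)/t_{j+1}$. Hence $M_k\to\infty$.

For $n=\lceil j/s_j\rceil$, the smallest of $V_1,\ldots,V_n$ lies in $(t_{j+1},s_j)$ with probability tending to one. Its observation then dominates all others. Since $Z$ and $V$ determine each other, the optimal success probability differs by $o(1)$ from that of selecting the smallest of $n$ uniform values, whose limit is given in~\cite{GiM}.
\end{proof}

\section{Independent Coordinates in Growing Dimension}\label{sec:dimension}

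Now let the observations have $d=d_n\ge2$ independent continuous coordinates. The variable $Y=-\log q$ has a gamma distribution. Write
\[
f(s)=\frac{s^{d-1}e^{-s}}{(d-1)!},\qquad T(s)=\int_s^\infty f=H(e^{-s}),\qquad h=\frac fT,\qquad I(s)=\int_d^s\frac{dx}{T(x)}.
\]

\begin{theorem}\label{thm:dimension}
The optimal full-information failure probability satisfies the following.
\begin{enumerate}[label=(\alph*)]
\item Suppose that $d=O(\log n)$. Let $y>d-1$ solve $nf(y)=1$, and put $K=e^y/n$ and $\alpha=(d-1)/y$. Then
\[
\eps_n\sim\frac1K\left(\frac{\alpha(2-\alpha)}{1-K^{-\alpha}}\right)^{1/(1-\alpha)}.
\]
\item Suppose that $d/\log n\to\infty$ and $d=O(n)$. Let $\bar y$ solve $I(\bar y)=n$. Then
\[
\eps_n\sim n\exp\left(-\bar y-\frac d{2n}\right).
\]
\item If $d/\log n\to\infty$, with no upper bound on $d$, then $\log\eps_n\sim-d$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:ranks}
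If $d=O(n)$, then
\[
\log\frac{\erank}{\eps_n}=\left(\frac3{16}+o(1)\right)\frac{d\log^2n}n+o(1).
\]
If $d/n\to\infty$, the left side is at least $cd\log n/n$. Consequently, $\erank\sim\eps_n$ if and only if $d=o(n/\log^2n)$.
\end{theorem}

\begin{corollary}\label{cor:range}
The relation \eqref{eq:law} holds if and only if $d=o(\sqrt{\log n/\log\log n})$. If $d^2\log\log n/\log n\to2x\in(0,\infty)$, then
\[
\eps_n\sim\frac{x}{e^x-1}\cdot\frac2{M_n\log M_n}.
\]
\end{corollary}

By passing to subsequences, it suffices to treat the three ranges in the next three subsections.

\subsection{At Most Logarithmic Dimension}\label{sec:log}

\begin{proof}[Proof of Theorem~\ref{thm:dimension}(a)]
Let $\rho$ be the claimed expression. Since $K=y^{d-1}/(d-1)!\ge y$, we have $y\ge\log n$ and $K\to\infty$. Stirling's formula gives
\begin{equation}\label{eq:stirling}
y-\log n=\log K=(d-1)\log(e/\alpha)+O(\log d).
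\end{equation}
Thus $\log n=y(1-\alpha\log(e/\alpha))+O(\log d)$. It follows that $y=O(\log n)$ and that $\alpha$ is bounded away from one. We may assume $\alpha\to1-\beta$ with $0<\beta\le1$. The derivative of $\log H(v)$ with respect to $\log v$ is $h(\log(1/v))$. By Lemma~\ref{lem:gamma}, it is at most one, so $H(xv)\le xH(v)$ for $x\ge1$.

\proofstep{The case $\beta<1$.}
Here $d$ and $\log K$ have order $\log n$, and $K\rho\to(1-\beta^2)^{1/\beta}$. Lemma~\ref{lem:gamma} gives $h(s)\to\beta$ for $s=y+o(\log n)$. Since $nT(y)\to1/\beta$ and $\rho/n=K\rho e^{-y}$, we get $nH(\rho/n)\to(1-\beta^2)/\beta$. The ratio conditions of Lemma~\ref{lem:cases}(b) follow because $h$ is nondecreasing. Finally, $\eps_2\ge e^{-d}$ by Lemma~\ref{lem:elementary}, so $\eps_2/\rho\to\infty$ by \eqref{eq:stirling}.

\proofstep{The case $\beta=1$.}
Here $d=o(\log n)$, $\log K=o(y)$, and $h(s)\to1$ uniformly for $s\ge\frac12\log n$. By \eqref{eq:MH},
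\begin{equation}\label{eq:MK}
M_n\sim\frac{(\log n)^{d-1}}{(d-1)!}=K\exp\bigl(-(1+o(1))\alpha\log K\bigr).
\end{equation}
In particular, $\log M_n\sim\log K=o(\log n)$. Put $\kappa=\alpha/(1-K^{-\alpha})$. Since $\alpha\le\kappa\le\alpha+1/\log K$, we have $\alpha\log\kappa\to0$ and $K\rho\sim2\kappa$. For $m=ne^{-x}$ with $0\le x\le\log M_n$,
\[
H(\rho/m)\sim\frac\rho m\,\frac{(y-x-\log(K\rho))^{d-1}}{(d-1)!}
=\frac{K\rho}m\,e^{-(1+o(1))\alpha x+o(1)}.
\]
Hence $\sum_{n/M_n\le m<n}H(\rho/m)\sim K\rho\int_0^{\log K}e^{-\alpha x}dx=K\rho/\kappa\to2$, and Lemma~\ref{lem:cases}(a) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ranks} for $d=O(\log n)$]
Keep $\rho$, $L=\log(1/\rho)$, and $\theta$ from this application of Proposition~\ref{prop:power}. By Lemma~\ref{lem:logranks}, the scores $\hq_t$ satisfy \eqref{eq:supply}. Choose thresholds as in \eqref{eq:W}, with $\Lambda=2L$ and no stopping at times $t\le n/L$. Then $W\le(1+o(1))\rho$.

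Either $u_t<\rho/n$ or $H(u_t)\le2a_t$. Since $nH(\rho/n)=O(1)$ by (ii), it follows that $\sum_tH(u_t)=O(L)$. Markov's inequality conditional on $\mathcal G_t$ also gives $a_t\le2H(2\theta)\le1/2$.

Select the first currently maximal $Z_t$ with $\hq_t\le u_t$, and put $S_t=\Prb\{\tau\ge t\}$. Then
\[
S_{t+1}=S_t(1-a_t)+\Prb\{\tau\ge t,\ \hq_t\le u_t,\ Z_t\text{ is not currently maximal}\}.
\]
Let $v_t=L^2u_t$. The part of the last event on which $q(Z_t)>v_t$ has probability at most $S_ta_t/L^2$, again by Markov's inequality. By Lemma~\ref{lem:logranks}, the remaining part has probability at most
\[
\E[D_{t-1}(v_t);\,\tau\ge t]\le H(v_t)(L^{-4}S_t+2\rho^2).
\]
Since $\sum_tH(v_t)=O(L^3)$, iteration gives $S_t\le(1+o(1))\pi_t+O(\rho^2L^3)$. By \eqref{eq:score}, the failure probability is at most
\[
\sum_tS_t(n-t)\E[\hq_t;\,\hq_t\le u_t]+S_{n+1}
\le(1+o(1))W+O(\rho^2L^3)(1+n\theta L)\le(1+o(1))\rho.
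\]
Together with $\erank\ge\eps_n\sim\rho$, this proves the claim.
\end{proof}

\subsection{Between Logarithmic and Linear Dimension}

Assume $d/\log n\to\infty$. In either information setting, define
\[
G_t(s)=\E[(1-e^sQ_t)_+],\qquad\lambda_t(s)=-\log(1-G_t(s)),
\]
and omit the subscript for full information. Jensen's inequality gives $G_t\le G\le T$. With $s_m=\log(m/w_m)$, recursion \eqref{eq:rec} becomes
\begin{equation}\label{eq:s}
s_{m+1}=s_m+\log(1+1/m)+\lambda_{n-m}(s_m).
\end{equation}
The map $s\mapsto s+\lambda_t(s)=-\log\E[\min\{e^{-s},Q_t\}]$ is nondecreasing and $1$-Lipschitz. By Lemma~\ref{lem:window}, $T(d)\to1/2$ and $T(d+3\sqrt{d\log n})\le n^{-4}$. A solution started at $d$ therefore stays in
\[
\mathcal W=[d,\ d+4\sqrt{d\log n}].
\]

\begin{lemma}\label{lem:large}
Suppose that $d/\log n\to\infty$, and consider either information setting.
\begin{enumerate}[label=(\alph*),nosep]
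\item If $0.95d\le s_2\le d$, the optimal failure probability is at least $(1-o(1))ne^{-s_n}$.
\item For ranks, assume also that $d=O(n)$. Let $m_1=\lceil C_0\sqrt d\rceil$ for a large absolute constant $C_0$. If $m_1\le n$ and $s_{m_1}=d$, the optimal failure probability is at most $(1+o(1))ne^{-s_n}$. If $m_1>n$, it is at most $2ne^{-d+Cd/n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{lem:elementary}, $\eta=2e^{-s_2}\le\eps_2$. With full information, apply Lemma~\ref{lem:lower}. Its proof also works for ranks. Indeed, with $a=\min\{m,\eta/\hq_t\}$, \eqref{eq:score} gives
\[
\E[1-(1-q(Z_t))^m\mid\mathcal G_t]\ge\E[1-e^{-aq(Z_t)}\mid\mathcal G_t]\ge(1-2^d\eta)\min\{\eta,m\hq_t\},
\]
and $2^d\eta\to0$.

(b) By Lemma~\ref{lem:elementary}, outside an event of probability $e^{-3d}$ the whole sample dominates mass at most $\zeta=e^{-cd}$. Define
\[
w'_0=1,\qquad w'_{m+1}=\E[\min\{w'_m,mQ_{n-m}\}]+\zeta w'_m.
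\]
Select a currently maximal $Z_t$ when $(n-t)Q_t\le w'_{n-t}$. The probability of reaching time $t$ and finding $Z_t$ dominated is at most $\zeta\Prb\{\tau\ge t\}+e^{-3d}$. Since $w'_m\le2$, the quantity
\[
\E[(n-\tau)Q_\tau;\,\tau\le t]+w'_{n-t}\Prb\{\tau>t\}
\]
increases by at most $2e^{-3d}$ per step. Its value at $t=n$ bounds the failure probability, which is thus at most $w'_n+2ne^{-3d}$.

Put $s'_m=\log(m/w'_m)$. This sequence is nonnegative and nondecreasing. For $m\le m_1$, the variable $-\log Q_{n-m}$ is a sum of $d$ independent nonnegative terms with second moments at most $3$. It can be coupled with $Y$ so that their difference has $L^1$ norm $o(\sqrt d)$; for ranks this follows from \eqref{eq:round} and \eqref{eq:xi}. For $0\le x\le d$, use $\min\{1,v\}\le v^a$ with $a=x/(3d)$, and $e^{-v}\le1-v+v^2/2$, to obtain
\[
\E[\min\{1,e^{d-x}Q_{n-m}\}]\le\exp\left(-\frac{x^2}{6d}+o\Bigl(\frac x{\sqrt d}\Bigr)\right).
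\]
The central limit theorem also bounds the left side by $1/2+o(1)$. After adding $\zeta$, it is therefore at most $\exp(-c(1+x^2/d))$. While $x_m=d-s'_m$ is positive, we get $x_{m+1}\le x_m-c(1+x_m^2/d)$. So $1/(x_m+\sqrt d)$ increases by at least $c/d$ per step until $x_m\le0$. This proves the claim for $m_1>n$, and otherwise gives $s'_{m_1}\ge d$. From then on, each step for $s'$ differs from \eqref{eq:s} by at most $3\zeta$. Monotonicity and the Lipschitz bound give $s'_n\ge s_n-3n\zeta=s_n-o(1)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:dimension}(b) and~\ref{thm:ranks} for $d/\log n\to\infty$, $d=O(n)$]
By Lemma~\ref{lem:large}, it suffices to find $s_n$ for solutions of \eqref{eq:s} started at the value $d$ and at an index $O(\sqrt d)$. Put
\begin{equation}\label{eq:beta}
\beta=\sqrt{\frac{2\log(n/\sqrt d)}d}\to0,\qquad\chi_t(s)=\frac{G(s)-G_t(s)}{T(s)}\in[0,1].
\end{equation}
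Write $I_m,T_m,h_m$ for the values of $I,T,h$ at $s_m$. Let $l_m=\lambda_{n-m}(s_m)$ and $X=\sum_m\chi_{n-m}(s_m)$. With full information, $X=0$.

\proofstep{One step.}
By Lemma~\ref{lem:window}, $h=O(\beta)$ and $G/T=1-(1+o(1))h$ on $\mathcal W$. A step of length $\delta=O(1)$ from $s_m$ increases $I$ by $(1+O(\beta\delta))\delta/T_m$. Expanding the logarithm in $l_m$ gives
\begin{equation}\label{eq:I}
I_{m+1}-I_m=1-\chi_{n-m}(s_m)+e_m
+\left[(1+o(1))\frac{\log(1+1/m)}{T_m}-(1+o(1))h_m\right].
\end{equation}
Here $e_m=O(l_m)$, and with full information $e_m=l_m(\frac12+O(\beta+T_m))$. Also $\sum_ml_m\le s_n-d=O(\beta d)$.

\proofstep{Summation.}
Since $1/T_m\le3+C\beta I_m$, \eqref{eq:I} implies $I_{m+1}\le(1+C\beta/m)I_m+C$. By induction $I_m=O(m)$. Thus $T_m\ge1/n$, and the bracket in \eqref{eq:I} is $O(\beta+1/m)$. Lemma~\ref{lem:loss} gives $X=o(n)$, so $I_m=m+o(n)$ uniformly in $m$.

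For fixed $\eta>0$ and $m\ge\eta n$, Lemma~\ref{lem:window} now gives $h_m\sim\beta$ and $1/(mT_m)\sim\beta$. The bracket is then $o(\beta)$. The earlier brackets sum to $O(\eta\beta n+\log n)$. Since $\sqrt d+\log n=o(\beta n)$, letting $\eta\downarrow0$ yields
\[
I_n=n-X+\sum_me_m+o(\beta n).
\]
Between $s_n$ and $\bar y$ we have $I'\sim\beta n$. Consequently,
\begin{equation}\label{eq:sn}
s_n=\bar y+(1+o(1))\frac{\sum_me_m-X}{\beta n}+o(1).
\end{equation}

With full information, $\sum_ml_m=s_n-d-O(\log n)\sim\beta d$ and $\sum_ml_mT_m\le C\int_d^\infty T=O(\sqrt d)$. Thus $\sum_me_m\sim\beta d/2$ and $s_n=\bar y+d/(2n)+o(1)$. For ranks, \eqref{eq:sn} and the second part of Lemma~\ref{lem:loss} give
\[
s_n=\bar y+O\left(\frac dn\right)-\left(\frac3{16}+o(1)\right)\frac{d\log^2n}n+o(1).
\]
The term $O(d/n)$ is absorbed by the next one, and both claims follow.
\end{proof}

\subsection{Superlinear Dimension}

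Theorem~\ref{thm:dimension}(c) follows directly from Lemma~\ref{lem:large}, because every point of $\mathcal W$ is $(1+o(1))d$.

\begin{proof}[Proof of Theorem~\ref{thm:ranks} for $d/n\to\infty$]
Let $\bar s_0=d$ and $\bar s_{j+1}=\bar s_j+\lambda(\bar s_j)$. The increments are nonincreasing, and $\bar s_n\in\mathcal W$. If $m_1\le n$, the full-information solution in Lemma~\ref{lem:large}(b) satisfies $s_n\ge\bar s_{n-m_1}\ge\bar s_n-(m_1/n)(\bar s_n-d)$. If $m_1>n$, then $\bar s_n-d\le C(d/n)\sqrt{\log n}$. In both cases,
\begin{equation}\label{eq:superupper}
\eps_n\le2n\exp\left(-\bar s_n+C\frac dn\sqrt{\log n}\right).
\end{equation}

For ranks, use the variable $R_t$ in \eqref{eq:round}. The inequality $t!>((t+1)/e)^t$ and Stirling's formula give
\[
\E[R_t]=d\left(1+\frac{\log t!}t-\log(t+1)\right)\ge\frac{cd\log(t+1)}t.
\]
Hence we can choose $\Delta=cd\log n/n$ with $\Delta\le\E[R_t]/2$ for all $t\le n$. Up to a constant, $R_t$ is a sum of $d$ independent nonnegative terms with second moments $O(1/t)$. The Chernoff bound with $e^{-v}\le1-v+v^2/2$ gives
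\[
\Prb\{R_t<\Delta\}\le\exp\bigl(-cd\log^2(t+1)/t\bigr)\le n^{-2}.
\]
Thus $\lambda_t(s-\Delta)\le\lambda(s)+Cn^{-2}$ for $s\ge d$. The rank solution with $s_2=d-\Delta$ therefore satisfies $s_n+\Delta\le\bar s_n+\log n+o(1)$, by monotonicity and the Lipschitz bound. Lemma~\ref{lem:large}(a) gives $\erank\ge(1-o(1))e^{\Delta-\bar s_n}$. Comparison with \eqref{eq:superupper} shows that $\log(\erank/\eps_n)\ge(1-o(1))\Delta$.
\end{proof}

\subsection{Expected Frontier Size}

\begin{proof}[Proof of Corollary~\ref{cor:range}]
First let $d=o(\log n)$, and put $x_n=\alpha\log K$. Theorem~\ref{thm:dimension}(a) and \eqref{eq:MK} give
\[
\frac{\eps_nM_n\log M_n}2\sim\frac{x_ne^{-(1+o(1))x_n}}{1-e^{-x_n}},
\qquad x_n\sim\frac{(d-1)^2}{\log n}\log\frac{\log n}d.
\]
The first expression tends to one exactly when $x_n\to0$, that is, when $d^2\log\log n=o(\log n)$. At the stated critical scale, $x_n\to x$.

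If $d$ has order $\log n$, sublinearity and the integral in \eqref{eq:MH} give $M_n\le CnT(\log n)\le CK^{h(y)}$. Here $h(y)$ is bounded away from one and $\eps_n=O(1/K)$, so $\eps_nM_n\log M_n\to0$. If $d/\log n\to\infty$, the same limit follows from Theorem~\ref{thm:dimension}(c) and $M_n\le n$.
\end{proof}

\section{Discussion}

With full information, the relation $\eps_n\sim2/(M_n\log M_n)$ needs only that the expected frontier is large, of size $o(n)$, and nearly constant between sample sizes $n$ and $nM_n^2$. Transitivity takes the place of geometric estimates, because an observation that removes good future choices is itself a good choice. Under independence, the formula fails once the dimension reaches order $\sqrt{\log n/\log\log n}$, whereas ranks remain as useful as values until order $n/\log^2n$.

Two questions are left open. When $d/n\to\infty$, we separate ranks from values but determine $\eps_n$ only on the logarithmic scale. Also, our results for dependent coordinates use full information. Ranks suffice for nonsingular Gaussian distributions~\cite{CKZ}, and it would be interesting to characterize all distributions for which they do.

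\begin{thebibliography}{99}
\bibitem{BBG} Yu.~M. Baryshnikov, B.~A. Berezovskiy, and A.~V. Gnedin. On the probability of stoppage on a non-dominated options. \emph{Autom. Remote Control} 45 (1984), 1354--1359.
\bibitem{BGT} N.~H. Bingham, C.~M. Goldie, and J.~L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.
\bibitem{CKZ} A. Cristi, Y. Kong, and J. Zhang. The Pareto secretary problem. arXiv:2610.42101, 2026.
\bibitem{DF} P. Diaconis and D. Freedman. A dozen de Finetti-style results in search of a theory. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 23 (1987), 397--423.
\bibitem{FW} R. Freij and J. W\"astlund. Partially ordered secretaries. \emph{Electron. Commun. Probab.} 15 (2010), 504--507.
\bibitem{GaM} B. Garrod and R. Morris. The secretary problem on an unknown poset. arXiv:1107.1379, 2011.
\bibitem{GiM} J.~P. Gilbert and F. Mosteller. Recognizing the maximum of a sequence. \emph{J. Amer. Statist. Assoc.} 61 (1966), 35--73.
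\bibitem{Gne} A.~V. Gnedin. Effective stoppage on a Pareto-optimal version. \emph{Avtomat. i Telemekh.} (1983), no.~3, 166--170.
\bibitem{Har} T.~E. Harris. A lower bound for the critical probability in a certain percolation process. \emph{Proc. Cambridge Philos. Soc.} 56 (1960), 13--20.
\bibitem{Hwa} H.-K. Hwang. Phase changes in random recursive structures and algorithms. In \emph{Probability, Finance and Insurance}, World Scientific, 2004, 82--97.
\bibitem{IJ} A. Ilienko and B. Jin. Pareto points in growing dimensions. arXiv:2603.18698, 2026.
\bibitem{JZ} R. Jacobovic and O. Zuk. A phase transition for the probability of being a maximum among random vectors with general iid coordinates. arXiv:2112.15534.
\bibitem{KK} D.~P. Kennedy and R.~P. Kertz. The asymptotic behavior of the reward sequence in the optimal stopping of i.i.d.\ random variables. \emph{Ann. Probab.} 19 (1991), 329--341.
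\bibitem{LM} V. Livanos and R. Mehta. Minimization I.I.D.\ prophet inequality via extreme value theory: a unified approach. arXiv:2411.19851, 2024.
\end{thebibliography}

\appendix
\section{Probability Estimates for Independent Coordinates}

We use the notation of Section~\ref{sec:dimension}. Let $U_1,\ldots,U_d$ be independent uniform variables, and realize $Y$ as $-\sum_k\log U_k$.

\subsection*{Gamma tails}

\begin{lemma}\label{lem:gamma}
The function $h$ is nondecreasing and at most one. If $b=1-(d-1)/s>0$, then
\[
1-\frac1{sb^2}\le\frac b{h(s)}\le1.
\]
\end{lemma}

\begin{proof}
We have $1/h(s)=\int_0^\infty(1+x/s)^{d-1}e^{-x}dx$. For $b>0$, the integrand lies between $e^{-bx}(1-x^2/(2s))$ and $e^{-bx}$.
\end{proof}

\begin{lemma}\label{lem:elementary}
For large $d$, $\eps_2\ge2e^{-0.95d}$. For every $a>0$,
\[
\Prb\bigl\{F\{z:z\prec Z_1\}>e^{-ad}\bigr\}\le(ea)^d.
\]
\end{lemma}

\begin{proof}
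We have $\eps_2=\E[\min\{\prod_kU_k,\prod_k(1-U_k)\}]$. Give each $U_k$ the density $\frac8\pi\sqrt{u(1-u)}$, and write $\widetilde\E$ for the new expectation. The sum $S=\sum_k\log(U_k/(1-U_k))$ is centered with variance $O(d)$. By Jensen's inequality,
\[
\eps_2=(\pi/8)^d\,\widetilde\E[e^{-|S|/2}]\ge(\pi/8)^de^{-C\sqrt d},
\]
and $\log(8/\pi)<0.94$. The mass below $Z_1$ is a product of $d$ independent uniform variables. Markov's inequality for its moment of order $1/a$ gives the second bound.
\end{proof}

Let $\mathcal E$ be a standard exponential variable independent of the $U_k$. Then $G(s)=\Prb\{Y-\mathcal E>s\}$, and $Y-\mathcal E$ has density
\[
p(s)=\int_0^\infty e^{-x}f(s+x)\,dx=T(s)-G(s).
\]

\begin{lemma}\label{lem:window}
Suppose that $d/\log n\to\infty$. Then $T(d)\to1/2$, $T(d+3\sqrt{d\log n})\le n^{-4}$, and $p(s)\sim f(s)$ uniformly for $|s-d|\le5\sqrt{d\log n}$.

Suppose also that $d=O(n)$, and define $\beta$ by \eqref{eq:beta}. On $\mathcal W$ we have $h=O(\beta)$ and $1/T\le3+C\beta I$. For fixed $\eta>0$, uniformly over $s$ with $\eta n\le I(s)\le2n$,
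\[
s-d\sim\beta d,\qquad h(s)\sim\beta,\qquad1/T(s)\sim\beta I(s).
\]
\end{lemma}

\begin{proof}
The first claim is the central limit theorem, and the second follows by integrating $h(s)\ge(s-d)/s$. The third follows by dominated convergence from $f(s+x)/f(s)=(1+x/s)^{d-1}e^{-x}$.

Now let $d=O(n)$, so that $\beta$ has order $\sqrt{\log n/d}$. Write $z=(s-d)/\sqrt d$. Lemma~\ref{lem:gamma} gives $h(s)\sim z/\sqrt d$ when $z\to\infty$ within $\mathcal W$. In particular, $h=O(\beta)$ on $\mathcal W$. Since $(1/T)'=h/T$ and $h$ is nondecreasing,
\[
\frac1{T(s)}\le3+h(s)I(s),\qquad
h(s-\sqrt d)\bigl(I(s)-I(s-\sqrt d)\bigr)\le\frac1{T(s)}.
\]
If $\eta n\le I(s)\le2n$, then $s\in\mathcal W$. Also $z\to\infty$, because bounded $z$ gives $I(s)=O(\sqrt d)$. Thus $\log(1/T(s))\sim z^2/2$ and $I(s-\sqrt d)\le z\sqrt d\,e^{-z/2}/T(s)$. The displayed inequalities now give $h(s)I(s)\sim1/T(s)$. Taking logarithms shows that $z^2\sim2\log(n/\sqrt d)$, which proves all three relations.
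\end{proof}

\subsection*{Rounding values to ranks}

The variable $\lceil tU_k\rceil$ is uniform on $[t]$. Therefore
\begin{equation}\label{eq:round}
-\log\hq_t\overset{\mathrm{law}}=Y-R_t,\qquad
R_t=\sum_{k=1}^d\xi_t(U_k)-d\log(1+1/t),\qquad
\xi_t(u)=\log\frac{\lceil tu\rceil}{tu}.
\end{equation}
Note that $0\le\xi_t(u)\le1/(tu)$. For $1/2\le a\le1$, write $\E_a$ for expectation when each $U_k$ has density $au^{a-1}$. Then $\E_a[\xi_t^j]=at^{-a}\int_0^t\log^j(\lceil x\rceil/x)\,x^{a-1}dx$. Since $\int_1^t\log(\lceil x\rceil/x)\,dx=\frac12\log t+O(1)$, we obtain
\begin{equation}\label{eq:xi}
\E_a[\xi_t^2]\le Ct^{-a},\qquad
\frac at\left(\frac{\log t}2-C\right)\le\E_a[\xi_t]\le\frac a{t^a}\left(\frac{\log t}2+C\right).
\end{equation}

\begin{lemma}\label{lem:logranks}
In the setting of Section~\ref{sec:log}, the scores $\hq_t$ satisfy \eqref{eq:supply}. For $0<v\le L^2\theta$, the excluded mass \eqref{eq:D} satisfies
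\[
\Prb\{D_n(v)>L^{-4}H(v)\}\le2\rho^2.
\]
\end{lemma}

\begin{proof}
Given $Y=s$, the vector $(-\log U_k)_k$ is uniform on the simplex of nonnegative vectors with sum $s$. With $b=\log(n/(dL^2))\sim\log n$, this gives
\[
\Prb\{\min_kU_k<e^{-b}\mid Y=s\}\le d(1-b/s)_+^{d-1}.
\]
The bound tends to zero uniformly for $s\le\log(n/\rho)+O(1)$. If $\beta=1$, the reason is that $(1-b/s)_+=o(1)$. If $\beta<1$, then $b/s\ge c$ and $d\to\infty$. Outside this event, $R_t\le1/L$ for $t>n/L$. Thus, for fixed $\eta>0$ and $v$ as in \eqref{eq:supply},
\[
\Prb\{\hq_t\le v\}\ge(1-o(1))\Prb\{\eta v<q\le e^{-1/L}v\}\ge(1-\eta^\beta-o(1))H(v).
\]
Letting $\eta\downarrow0$ proves \eqref{eq:supply}.

\proofstep{Mass excluded by one observation.}
Put $V_i=F\{z:z\prec Z_i,\ q(z)\le v\}/H(v)$. We claim that
\begin{equation}\label{eq:onepoint}
\Prb\{V_1>L^{-6}\}\le\rho^2/n.
\end{equation}
Suppose that $\beta<1$. Under a product measure, an increasing event and a decreasing event are nonpositively correlated~\cite{Har}. Hence $V_1\le F\{z:z\prec Z_1\}$. Both $d$ and $L$ have order $\log n$, so Lemma~\ref{lem:elementary} with a small fixed $a$ proves the claim.

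Suppose that $\beta=1$. Since $h\ge3/4$ on $[\log n,\infty)$ and $nH(\rho/n)=O(1)$, we have $H(\rho^5/n)\le\rho^2/n$. We may thus assume $s_1=-\log q(Z_1)\le\log n+5L$. On the simplex with sum $s$, the points dominated by $Z_1$ lie in a reflected copy of the simplex with sum $s_1-s$. Only $s\ge\log(1/v)\ge\log n$ is relevant, so
\[
V_1\le(5L/\log n)^{d-1}.
\]
This is at most $L^{-6}$ if $L\le(\log n)^{1/8}$. Otherwise, \eqref{eq:MK} gives $L\le Cd\log\log n\le Cd\log L$. As $L=o(\log n)$, we then have $V_1\le2^{1-d}\le L^{-6}$.

\proofstep{Summation.}
The variables $V_i'=L^6V_i\ind\{V_i\le L^{-6}\}$ are independent and lie in $[0,1]$. Their means sum to at most $L^6nv\le1$. Hence $\Prb\{\sum_iV_i'>L^2\}\le e^{e-1-L^2}\le\rho^2$. Combine this with \eqref{eq:onepoint} and $D_n(v)\le H(v)\sum_iV_i$.
\end{proof}

\subsection*{The loss from ranks}

\begin{lemma}\label{lem:loss}
Suppose that $d/\log n\to\infty$ and $d=O(n)$, and use \eqref{eq:beta} with $Q_t=\hq_t$. Let $n/2\le n'\le n$. For $t\le n'$, let $s^{(t)}\in\mathcal W$ satisfy $T(s^{(t)})\ge1/n$. Then
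\[
X:=\sum_{t\le n'}\chi_t(s^{(t)})=O(\beta d\log^2n)+o(\beta n)=o(n).
\]
If also $h(s^{(t)})\sim\beta$ uniformly for $t\le n/2$, then
\[
X=\left(\tfrac3{16}+o(1)\right)\beta d\log^2n+o(\beta n).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:round},
\begin{equation}\label{eq:difference}
G(s)-G_t(s)=\Prb\{s<Y-\mathcal E\le s+R_t\}-\Prb\{s+R_t<Y-\mathcal E\le s\}.
\end{equation}

\proofstep{Conditional moments.}
We compare conditioned exponential variables with independent ones through their densities, as in~\cite{DF}. Fix $y\in\mathcal W$ and put $a=d/y=1-O(\beta)$. The law of $(U_k)$ given $Y=y$ is unchanged if each $U_k$ is given density $au^{a-1}$. Let $f_j$ be the gamma density with shape $j$. The conditional law of any $j\le\lceil d/2\rceil$ coordinates has density at most $\max f_{d-j}/f_d(d)\le C$ with respect to this product law, by Stirling's formula. Splitting $R_t$ into two halves and using \eqref{eq:xi} gives
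\begin{equation}\label{eq:conditional}
\E\bigl[(R_t-\E_a[R_t])^2\mid Y=y\bigr]\le Cdt^{-a}.
\end{equation}

Suppose that $\Delta\ge0$ and $\E[(R_t-\Delta)^2\mid Y=y]\le\omega^2$ for all $y\in\mathcal W$. Let $s=s^{(t)}$. On the first event in \eqref{eq:difference}, $Y\in\mathcal W$ except with probability $n^{-4}$. Also $p(s+x)\le f(s)$ for $x\ge0$. Integrating Chebyshev's bound $\min\{1,\omega^2/(x-\Delta)_+^2\}$ over $x\ge0$ gives
\begin{equation}\label{eq:chi}
\chi_t(s)\le h(s)(\Delta+2\omega)+n^{-3}.
\end{equation}
By passing to a subsequence, we may assume that one of the next two cases holds.

\proofstep{The case $d\le n^{1-\eta}$ for a fixed $\eta>0$.}
By \eqref{eq:xi} and \eqref{eq:conditional}, we can take $\Delta=0$ and $\omega=n^{o(1)}(d/t+\sqrt{d/t})$. Then $X\le\beta n^{o(1)}(d+\sqrt{dn})+n^{-2}=o(\beta n)$. Both assertions follow.

\proofstep{The case $\log d\sim\log n$.}
Now $\beta\log n\to0$, so $t^{-a}\sim1/t$ uniformly. Put $t_0=\beta d(\log n)^{3/2}=n^{1/2+o(1)}$. Since $\chi_t\le1$, the times $t<t_0$ contribute $o(\beta d\log^2n)$. For $t\ge t_0$, we can take
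\[
\Delta_t=\frac{d\log t}{2t},\qquad\omega_t=o(\Delta_t)+C\sqrt{d/t}.
\]
By \eqref{eq:chi}, the times $t>d/\log n$ contribute $o(\beta d\log^2n)+O(\beta\sqrt{dn})$. The last term is admissible because $\sqrt{dn}\le(n+d\log^2n)/\log n$.

For $t_0\le t\le d/\log n$, we have $\omega_t=o(\Delta_t)$ and $\beta\Delta_t=o(1)$. On $[s-\Delta_t,s+\Delta_t]$ we have $|f'/f|=O(\beta)$, so $p\sim f(s)$ throughout this interval. By Chebyshev's inequality, the first probability in \eqref{eq:difference} is at least $(1-o(1))f(s)\Delta_t-n^{-4}$. Since $R_t\ge-d/t$, the second is $O(f(s)d/t)=o(f(s)\Delta_t)$. Together with \eqref{eq:chi}, this gives
\[
\chi_t(s)=(1+o(1))h(s)\Delta_t+O(n^{-3}).
\]
Finally,
\[
\sum_{t_0\le t\le d/\log n}\Delta_t\sim\frac d4\left(\log^2n-\frac14\log^2n\right)=\frac3{16}\,d\log^2n.
\]
The bound $h=O(\beta)$ gives the first assertion, and $h\sim\beta$ gives the second.
\end{proof}

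\end{document}
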